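\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
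\newcommand{\mm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Mp}{\widetilde{SL_2(\A)}}
\newcommand{\Hv}{\widetilde{\mathcal{H}}_v}

\begin{document}

\title[Eisenstein Series in the Kohnen Plus Space]{A Short Construction of the Eisenstein Series in the Kohnen Plus Space for Hilbert Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen found modular forms of weight $\kappa+1/2$ whose Fourier coefficients are values of quadratic $L$-functions at $1-\kappa$. Su extended them to every totally real field by means of the local theory of the Kohnen plus space due to Hiraga and Ikeda. In this paper we give a short proof of Su's theorem which does not use that theory. We form one real analytic Eisenstein series, obtain its Fourier coefficients by counting roots of a quadratic polynomial, and evaluate it at $s=1-\kappa$ instead of $s=\kappa$. There the archimedean integral is a single residue, and trivial zeros remove all non-holomorphic terms. Neither the even places nor the weight $3/2$ need separate treatment. We also reprove that these series and the cusp forms span the plus space, and we correct a misplaced character in one of Su's two expressions for the coefficients.
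\end{abstract}

\maketitle

\section*{Introduction}

We first recall the plus space and state the results. After that we compare the proof with the earlier ones.

Let $F$ be a totally real field of degree $n$, with ring of integers $\fo$ and different $\fd$. For $\xi\in F$ with real conjugates $\xi_1,\dots,\xi_n$ and for $z\in\fh^n$, put $q^\xi=\exp(2\pi i\sum_j\xi_jz_j)$. Set
\[
\Gamma=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(F)\ \bigg|\ a,d\in\fo,\ b\in\fd^{-1},\ c\in4\fd\right\},\qquad
\theta(z)=\sum_{\xi\in\fo}q^{\xi^2}.
\]
The classical transformation law of $\theta$ (see \cite{Sh85,Sh87}) says that for $\gamma\in\Gamma$,
\begin{equation}\label{theta}
\theta(\gamma z)=j(\gamma,z)\theta(z),\qquad j(\gamma,z)^4=J(\gamma,z)^2,
\end{equation}
where $J(\gamma,z)=\prod_j(c_jz_j+d_j)$. Let $\kappa\geq1$ be an integer and $\eta=(-1)^\kappa$. We write $M_{\kappa+1/2}(\Gamma)$ for the space of Hilbert modular forms with factor of automorphy $j^{2\kappa+1}$. The notation $\Delta\equiv\square$ mod $4$ means that $\Delta\in x^2+4\fo$ for some $x\in\fo$. The plus space $M^+_{\kappa+1/2}(\Gamma)$ consists of the forms in which $q^\xi$ occurs only for $\eta\xi\equiv\square$ mod $4$, and $S^+_{\kappa+1/2}(\Gamma)$ is its cuspidal subspace.

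For $F=\Q$ this space is due to Kohnen \cite{Ko}, and it contains the series of Cohen \cite{Co}. Hiraga and Ikeda \cite{HI} developed its theory for general $F$, and Su \cite{Su} found the analogues of Cohen's series. His coefficients have recently led to generalized Hurwitz class numbers in the trace formula \cite{KSW}.

For $0\neq\Delta\equiv\square$ mod $4$, let $\chi_\Delta$ and $\fD_\Delta$ be the character and the relative discriminant of $F(\sqrt\Delta)/F$. Both are trivial if $\Delta$ is a square. Define the integral ideal $\fF_\Delta$ by $(\Delta)=\fD_\Delta\fF_\Delta^2$. The following is Su's theorem, which we prove in Section 5.

\begin{mainthm}
Let $\kappa\geq1$, with $\kappa\geq2$ if $F=\Q$, and let $\chi'$ be a character of the class group of $F$. Put
\begin{equation}\label{C}
\mathfrak{C}_\kappa(\Delta)=\sum_{\fa\fb\fc=\fF_\Delta}\mu(\fa)\chi_\Delta(\fa)\chi'(\fa\fc^2)N(\fa)^{\kappa-1}N(\fb)^{2\kappa-1},
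\end{equation}
where $\fa,\fb,\fc$ are integral ideals and $\mu$ is the M\"obius function. Then
\[
G_{\kappa+1/2}(z,\chi')=L_F(1-2\kappa,\overline{\chi'}^2)+
\sum_{\substack{\xi\succ0\\ \eta\xi\equiv\square\bmod4}}\chi'(\fD_{\eta\xi})L_F(1-\kappa,\chi_{\eta\xi}\overline{\chi'})\,\mathfrak{C}_\kappa(\eta\xi)\,q^\xi
\]
belongs to $M^+_{\kappa+1/2}(\Gamma)$. It is an eigenform of the Hecke algebra $\Hv$ for every finite place $v\nmid2$.
\end{mainthm}

One point in this statement needs comment. Theorems 9.1 and 10.3 of \cite{Su} give two expressions for $\mathfrak{C}_\kappa(\Delta)$. The first, which is the outcome of the calculation there, is the product
\[
\prod_{\fp^f\|\fF_\Delta}\bigl(\chi'(\fp)N(\fp)^{\kappa-1/2}\bigr)^f
\Bigl(\sum_{b+c=f}Y_\fp^{c-b}-\chi_\Delta(\fp)N(\fp)^{-1/2}\sum_{b+c=f-1}Y_\fp^{c-b}\Bigr),
\]
with $Y_\fp=\chi'(\fp)N(\fp)^{1/2-\kappa}$ and $b,c\geq0$. Multiplying it out gives \eqref{C}. The second, which also appears in the introduction of \cite{Su}, has $\chi'(\fa\fb^2)$ in place of $\chi'(\fa\fc^2)$. The two agree if $\chi'^2=1$. Otherwise the second is a misprint, and Section 7 shows that the theorem can fail with it.

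We also obtain Su's second result.

\begin{maincor}
For $\kappa$ as in the theorem,
\[
M^+_{\kappa+1/2}(\Gamma)=S^+_{\kappa+1/2}(\Gamma)\oplus\bigoplus_{\chi'}\mathbb{C}\cdot G_{\kappa+1/2}(z,\chi'),
\]
where $\chi'$ runs over the characters of the class group.
\end{maincor}

The proof in \cite{Su} builds local vectors fixed by the idempotents of Hiraga and Ikeda, and quotes their Whittaker functions from \cite{HI}. This involves Weil constants and the square classes of dyadic units. The weight $3/2$ is then treated separately with confluent hypergeometric functions. Finally the resulting $L$-values at $\kappa$ are moved to $1-\kappa$ by explicit functional equations.

Two choices let us omit all of these steps. First, the function to be averaged is given by one global formula, and its Fourier transform at the finite places counts roots of a monic quadratic polynomial. That count is the same at even and odd places. Second, we evaluate the series at $s=1-\kappa$. The archimedean integral is then one and the same multiple of $e^{-2\pi\xi y}$ for all $\xi\geq0$, so the coefficients appear in their final form. This requires analytic continuation in $s$ for every $\kappa$, but the continuation can be read off from the Fourier expansion. From outside we use only the standard formalism of automorphic forms and the Weil representation, Cauchy's beta integral, and the facts (L1), (L2) below.

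The ingredients have a history. Forming Eisenstein series from the Weil representation goes back to Siegel and Weil; see \cite{KY} for $SL_2$. Counting solutions of congruences to find the coefficients is the method of \cite[\S2]{EZ} and \cite{BK}, and Boylan \cite{Bo} computed Jacobi Eisenstein series over totally real fields. The identity of Section 1 is due to Zagier \cite{Za77} over $\Q$ and is found, without the twist, in Boylan and Skoruppa \cite{BS} over number fields. We include a proof. Real analytic series with such coefficients occur over $\Q$ in \cite{GH,IS}, and holomorphic values of continued Eisenstein series are familiar from Shimura's work, for instance \cite{Sh85}. The argument for the Hecke property and the use of constant terms for the corollary follow \cite{Su}. Our contribution is the short route through $s=1-\kappa$, together with a direct argument (Lemma \ref{cusp}) which frees the corollary from the idempotents as well.

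Sections 1 and 2 contain the two local calculations, and Section 3 recalls the adelic language. We construct the series in Section 4 and prove the theorem in Section 5. Section 6 treats the corollary and Section 7 the misprint; the theorem does not depend on them.

\section*{Notations}

We put $\be(x)=e^{2\pi ix}$ and use principal branches for complex powers. The letter $N$ denotes the norm, and $N(y)=\prod_jy_j$ for $y\in\R^n$. The adeles and finite adeles of $F$ are $\A$ and $\A_f$, and $\hat\fo=\prod_{v<\infty}\fo_v$. Let $\psi$ be the character of $\A/F$ which equals $\be$ at each real place. The annihilator of $\fa\hat\fo$ in $\A_f$ is then $(\fa\fd)^{-1}\hat\fo$. On $\A_f$ we give $\hat\fo$ volume $1$. On $\A$ we give $\A/F$ volume $1$; this is $N(\fd)^{-1/2}$ times the product measure.

Throughout, $\chi=\overline{\chi'}$ and $\lambda_s(\fa)=\chi(\fa)N(\fa)^{-s}$. For an idele $a$, $\chi(a)$ is the value of $\chi$ at the ideal of $a$.

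Let $\tau$ be a Hecke character of finite order with conductor $\mathfrak{f}$, and let $L_F(s,\tau)$ be its primitive $L$-function. We use the convexity bound and the trivial zeros in the following form (see \cite[Chapter 5]{IK}).
\begin{itemize}
\item[(L1)] The function $(s-1)L_F(s,\tau)$ is entire. On a compact set it is $O(N(\mathfrak{f})^A)$, with constants depending only on $F$ and the set.
\item[(L2)] Let $m\geq1$ be an integer, with $m\geq2$ if $F=\Q$. Then $L_F(1-m,\tau)=0$ if and only if $\tau_v(-1)\neq(-1)^m$ at some real place $v$.
\end{itemize}

\section{The Non-Archimedean Case}

In this section we show that the coefficients in the theorem come from counting square roots.

\begin{dfn}
For $0\neq\Delta\equiv\square$ mod $4$, set
\[
\cL(s,\Delta)=L_F(s,\chi_\Delta\chi)\sum_{\fa\fb\mid\fF_\Delta}\mu(\fa)\chi_\Delta(\fa)N(\fb)\lambda_s(\fa\fb^2).
\]
Set $\cL(s,0)=L_F(2s-1,\chi^2)$, and $\cL(s,\Delta)=0$ for all other $\Delta\in F$.
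\end{dfn}

If $\fa\fb\fc=\fF_\Delta$, then $\chi'(\fD_\Delta\fa\fc^2)=\chi(\fa\fb^2)$, because $\fD_\Delta\fF_\Delta^2$ is principal. Hence the series in the theorem is
\begin{equation}\label{G}
G_{\kappa+1/2}(z,\chi')=\sum_{\xi=0\text{ or }\xi\succ0}\cL(1-\kappa,\eta\xi)\,q^\xi.
\end{equation}

\begin{prop}\label{count}
For $\Delta\in F$ and an integral ideal $\fa$, let $R_\Delta(\fa)$ be the number of $x\in\fo/2\fa$ with $x^2-\Delta\in4\fa$. Then for $\operatorname{Re}s>2$,
\[
\sum_\fa R_\Delta(\fa)\lambda_s(\fa)=\frac{L_F(s,\chi)}{L_F(2s,\chi^2)}\,\cL(s,\Delta).
\]
\end{prop}

\begin{proof}
Both sides vanish unless $\Delta$ is the discriminant of a polynomial $P=X^2+bX+c$ over $\fo$. For $x=2X+b$ we have $x^2-\Delta=4P(X)$, and an element $X\in F$ with $P(X)\in\fo$ is integral. So $R_\Delta(\fa)$ is the number of roots of $P$ in $\fo/\fa$. It is multiplicative and at most $N(\fa)$, and we may compare Euler factors.

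Fix a prime $\fp$, with place $v$, uniformizer $\varpi$ and norm $q_v$, and put $T=\lambda_s(\fp)$. For a monic quadratic $P$ over $\fo_v$ let
\[
Z_P=\sum_{m\geq0}\#\{\text{roots of $P$ modulo $\fp^m$}\}\,T^m.
\]
Suppose $\Delta\neq0$, and put $\delta=\chi_\Delta(\fp)$ and $f=\operatorname{ord}_\fp\fF_\Delta$. Thus $\fp^f$ is the index of $\fo_v[X]/(P)$ in the maximal order.

If $P$ is separable modulo $\fp$, then $f=0$ and $\delta=\pm1$. By Hensel's lemma there are $1+\delta$ roots modulo $\fp^m$ for each $m\geq1$. If $P$ is not separable modulo $\fp$, its double root lies in the residue field, and after translating $X$ we have $b,c\in\fp$. If $c\notin\fp^2$, then $P$ is an Eisenstein polynomial, so $f=\delta=0$ and $Z_P=1+T$. In both of these cases
\[
f=0,\qquad Z_P=\frac{1+T}{1-\delta T}.
\]
In the remaining case $P(\varpi X)=\varpi^2P_1(X)$, where $P_1$ is monic and integral, with invariants $f-1$ and $\delta$. The only root of $P$ modulo $\fp$ is $0$. For $m\geq2$, each root of $P_1$ modulo $\fp^{m-2}$ gives $q_v$ roots of $P$ modulo $\fp^m$, and there are no others. Therefore
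\[
Z_P=1+T+q_vT^2Z_{P_1}.
\]
Induction on $f$ gives
\[
Z_P=\frac{1+T}{1-\delta T}\Bigl(\sum_{m=0}^f(q_vT^2)^m-\delta T\sum_{m=0}^{f-1}(q_vT^2)^m\Bigr).
\]
For $\Delta=0$ we take $P=P_1=X^2$, and the recursion gives $Z_P=(1+T)/(1-q_vT^2)$. Since $1+T$ is the Euler factor of $L_F(s,\chi)/L_F(2s,\chi^2)$, the proposition follows.
\end{proof}

\section{The Archimedean Case}

From now on we put
\[
\alpha=\frac{s+\kappa+1}{2},\qquad\beta=\frac{s-\kappa}{2}.
\]
The point $s=1-\kappa$ is the one where $\alpha=1$. For $y>0$, $\xi\in\R$ and $\operatorname{Re}s>1/2$, set
\[
W(s,y,\xi)=y^\beta\int_\R(y-it)^{-\alpha}(y+it)^{-\beta}\be(-\xi t)\,dt.
\]

\begin{lem}\label{arch}
\leavevmode
\begin{itemize}
\item[(1)] For $\xi\neq0$, $W$ extends to an entire function of $s$. For $(s,y)$ in a compact set, $W=O\bigl((1+|\xi|^{-A})e^{-\pi|\xi|y}\bigr)$ with constants independent of $\xi$. For $\xi=0$, $W$ extends meromorphically and is regular at $s=1-\kappa$.
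\item[(2)] For every $\xi\geq0$ we have $W(1-\kappa,y,\xi)=2^{\kappa+1/2}\pi\,e^{-2\pi\xi y}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi\neq0$. The integrand is holomorphic in $t$ off the rays $\pm i[y,\infty)$. It is $O(|t|^{-\operatorname{Re}s-1/2})$ as $t\to\infty$ in the half-plane $\xi\operatorname{Im}t\leq0$. So we may replace $\R$ by the path
\[
t=u-i\operatorname{sgn}(\xi)\,(y/2+|u|),\qquad u\in\R.
\]
On this path $|\be(-\xi t)|=e^{-\pi|\xi|y-2\pi|\xi u|}$. The other factors are bounded by a polynomial in $|u|$, locally uniformly in $s\in\mathbb{C}$ and $y$. This proves (1) for $\xi\neq0$.

If $\xi>0$ and $\alpha=1$, the only singularity below the path is a simple pole at $t=-iy$, and the integrand decays exponentially in that region. The residue theorem gives $W=2\pi y^\beta(2y)^{-\beta}e^{-2\pi\xi y}$. This is (2), as $\beta=1/2-\kappa$.

For $\xi=0$, Cauchy's beta integral \cite[(5.12.8)]{NIST} reads
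\[
W(s,y,0)=2\pi y^\beta(2y)^{1-\alpha-\beta}\frac{\Gamma(\alpha+\beta-1)}{\Gamma(\alpha)\Gamma(\beta)}.
\]
At $\alpha=1$, $\beta=1/2-\kappa$, the last quotient is regular and equals $1$.
\end{proof}

\section{The Weil Representation and Automorphic Forms}

This section recalls standard material; see \cite{We,Ge}. The metaplectic double cover $\Mp$ contains $SL_2(F)$ as a subgroup. A tilde denotes an inverse image in the cover, and $B$ is the upper triangular subgroup of $SL_2$. Let $\bu(t)$, $\mm(a)$, $\bw$ be the standard lifts of
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For $z=x+iy\in\fh^n$ let $g_z=\bu(x)\mm(\sqrt y)$, with trivial finite components. We put $\bi=(i,\dots,i)$, and form $J(g,\bi)$ from the real components of $g$.

The Weil representation $\omega$ attached to $x\mapsto\psi(\eta x)$ acts on the Schwartz space of $\A$. It is the tensor product of the local Weil representations, and
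\begin{equation}\label{weil}
\begin{gathered}
\omega(\bu(t))\phi(x)=\psi(\eta tx^2)\phi(x),\qquad
\omega(\mm(a))\phi(x)=\nu(a)|a|^{1/2}\phi(ax),\\
\omega(\bw)\phi(x)=\int_\A\phi(r)\psi(-2\eta xr)\,dr.
\end{gathered}
\end{equation}
About the factor $\nu$ we need only that $|\nu|=1$ and that $\nu=1$ on $F^\times$ and on $\R_{>0}^n$.

Define $\Gamma_v\subset SL_2(F_v)$ by the same conditions as $\Gamma$, and put $K=SO(2)^n\times\prod_{v<\infty}\Gamma_v$. Let $\Phi$ be the product of $\exp(-2\pi\sum_jx_j^2)$ and the characteristic function of $\hat\fo$. Then
\[
\omega(k)\Phi=\varepsilon(k)^{-1}\Phi\qquad(k\in\widetilde K)
\]
for a unitary character $\varepsilon$. At a real place this is the usual property of the Gaussian. At a finite place it follows from \eqref{weil}, because $\Gamma_v$ is generated by its diagonal, upper unipotent and lower unipotent elements. For the last kind, note that the $v$-component of $\omega(\bw)\Phi$ is supported on $(2\fd_v)^{-1}$.

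Let $l$ be the even one of the numbers $\kappa$ and $\kappa+1$, so that $2l+\eta=2\kappa+1$. We say that a function $\varphi$ on $\Mp$ has \emph{type} $\kappa$ if
\[
\varphi(gk)=\varepsilon(k)^{-1}J(k,\bi)^{-l}\varphi(g)\qquad(k\in\widetilde K),
\]
and we then put $\varphi^\flat(z)=N(y)^{-\kappa/2-1/4}\varphi(g_z)$. The next lemma is the usual passage between adelic and classical forms.

\begin{lem}\label{dict}
The map $\varphi\mapsto\varphi^\flat$ is a bijection from the left $SL_2(F)$-invariant functions of type $\kappa$ onto the functions on $\fh^n$ which transform under $\Gamma$ with the factor $j^{2\kappa+1}$.
\end{lem}

\begin{proof}
By strong approximation every $g$ has the form $\gamma g_zk$ with $\gamma\in SL_2(F)$ and $k\in\widetilde K$. The only ambiguity comes from the relations $\gamma g_z=g_{\gamma z}k$ with $\gamma\in\Gamma$. Such a relation imposes the condition
\[
\varphi(g_{\gamma z})=\varepsilon(k)J(k,\bi)^l\varphi(g_z),\qquad\text{where }J(k,\bi)=J(\gamma,z)/|J(\gamma,z)|.
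\]
Put $\zeta=j(\gamma,z)/|j(\gamma,z)|$. Since $l$ is even, \eqref{theta} gives $J(k,\bi)^l=\zeta^{2l}$. The function $\sum_{x\in F}\omega(g)\Phi(x)$ is left $SL_2(F)$-invariant by Poisson summation. Its value at $g_z$ is $N(y)^{1/4}\theta(z)$ if $\eta=1$, and the complex conjugate of this if $\eta=-1$. Hence $\varepsilon(k)=\zeta^\eta$. As $N(\operatorname{Im}\gamma z)=N(y)|j(\gamma,z)|^{-4}$, the condition says that $\varphi^\flat(\gamma z)=j(\gamma,z)^{2\kappa+1}\varphi^\flat(z)$.
\end{proof}

The Hecke algebra $\Hv$ consists of the compactly supported functions $\mathcal{T}$ on $\widetilde{SL_2(F_v)}$ with $\mathcal{T}(kxk')=\varepsilon(k)\varepsilon(k')\mathcal{T}(x)$ for $k,k'\in\widetilde{\Gamma_v}$. It acts on functions of type $\kappa$, and hence on modular forms, by
\[
\rho(\mathcal{T})\varphi(g)=\int\mathcal{T}(x)\varphi(gx)\,dx.
\]
This is a finite linear combination of right translations which depends only on $\mathcal{T}$.

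\section{Construction of the Eisenstein Series}

Let $g\in\Mp$ lie over a matrix with bottom row $(c,d)$. Define a fractional ideal $\mathfrak{i}(g)$ by
\[
\mathfrak{i}(g)_v^{-1}=c_v(4\fd_v)^{-1}+d_v\fo_v\qquad(v<\infty).
\]
It does not change when $g$ is multiplied on the right by an element of $\widetilde K$. Set
\[
f_s(g)=\bigl(\omega(g)\Phi\bigr)(0)\cdot\lambda_s(\mathfrak{i}(g))\,J(g,\bi)^{-l}\,|J(g,\bi)|^{l-s}.
\]
This function has type $\kappa$. Since $l$ is even, \eqref{weil} gives
\begin{equation}\label{left}
f_s(\bu(t)\mm(a)g)=\nu(a)\chi(a)|a|^{s+1/2}f_s(g).
\end{equation}
In particular $f_s$ is left $B(F)$-invariant.

\begin{dfn}
Let $C(s)=i^{-nl}N(2\fd)^{1/2}\lambda_s(4\fd)$, an entire function without zeros. For $\operatorname{Re}s>2$ we define
\[
E(g,s)=\frac{L_F(2s,\chi^2)}{C(s)}\sum_{\gamma\in B(F)\backslash SL_2(F)}f_s(\gamma g).
\]
\end{dfn}

The exponent in \eqref{left} has real part greater than $2$, which is the usual range of absolute and locally uniform convergence on $SL_2$. So $E(\cdot,s)$ is left $SL_2(F)$-invariant and has type $\kappa$.

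\begin{lem}\label{hecke}
Let $v\nmid2$ be finite and $\mathcal{T}\in\Hv$. There is an entire function $e_{\mathcal{T}}$ such that $\rho(\mathcal{T})E(\cdot,s)=e_{\mathcal{T}}(s)E(\cdot,s)$.
\end{lem}

\begin{proof}
The function $f_s$ is a product of local functions $f_{s,v}$ with $f_{s,v}(1)=1$. The functions $f_{s,v}$ and $\rho(\mathcal{T})f_{s,v}$ transform in the same way under $\widetilde{B(F_v)}$ on the left and under $\widetilde{\Gamma_v}$ on the right. Since $v\nmid2$, we have $SL_2(F_v)=B(F_v)\Gamma_v$. So the second function is the first multiplied by $e_{\mathcal{T}}(s)=\rho(\mathcal{T})f_{s,v}(1)$, which is entire. Now sum over $\gamma$.
\end{proof}

\begin{prop}\label{fourier}
For $\operatorname{Re}s>2$,
\begin{equation}\label{exp}
E^\flat(z,s)=\frac{L_F(2s,\chi^2)}{C(s)}N(y)^\beta+\sum_{\xi\in\fo}\cL(s,\eta\xi)\prod_{j=1}^nW(s,y_j,\xi_j)\be(\xi_jx_j).
\end{equation}
\end{prop}

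\begin{proof}
The elements $1$ and $\bw\bu(r)$, $r\in F$, represent $B(F)\backslash SL_2(F)$. Fourier expansion on $\A/F$ therefore gives
\begin{equation}\label{unfold}
\sum_\gamma f_s(\gamma g)=f_s(g)+\sum_{\xi\in F}\int_\A f_s(\bw\bu(t)g)\psi(-\xi t)\,dt.
\end{equation}
Take $g=g_z$. The term $f_s(g_z)=N(y)^{s/2+1/4}$ gives the first term of \eqref{exp}.

Let $t_f$ be the finite part of $t$, and put $u_j=t_j+x_j$. By \eqref{weil} and the Gaussian integral,
\[
\bigl(\omega(\bw\bu(t)g_z)\Phi\bigr)(0)=N(2\fd)^{-1/2}\int_{\hat\fo}\psi(\eta t_fr^2)\,dr\ \prod_jy_j^{1/4}(y_j-i\eta u_j)^{-1/2}.
\]
The bottom row of $\bw\bu(t)$ is $(1,t)$. Hence
\[
J(\bw\bu(t)g_z,\bi)=\prod_ji\,y_j^{-1/2}(y_j-iu_j),\qquad\mathfrak{i}(\bw\bu(t)g_z)=4\fd\,\fn(t_f),
\]
where $\fn(t_f)$ is the integral ideal with $\fn(t_f)_v^{-1}=\fo_v+4\fd_vt_v$. For either sign of $\eta$ we obtain
\[
f_s(\bw\bu(t)g_z)=\frac{C(s)}{N(2\fd)}\,\lambda_s(\fn(t_f))\int_{\hat\fo}\psi(\eta t_fr^2)\,dr\ \prod_j\frac{y_j^{s/2+1/4}}{(y_j-iu_j)^{\alpha}(y_j+iu_j)^{\beta}}.
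\]
After division by $y_j^{\kappa/2+1/4}$, the integral of the $j$-th factor against $\be(-\xi_jt_j)$ is $W(s,y_j,\xi_j)\be(\xi_jx_j)$.

For the finite part, note that $L_F(s,\chi)\lambda_s(\fn(t_f))$ is the sum of $\lambda_s(\fa)$ over the integral ideals $\fa$ divisible by $\fn(t_f)$. These are the $\fa$ with $t_f\in(4\fd\fa)^{-1}\hat\fo$. Orthogonality of characters now gives
\begin{align*}
&L_F(s,\chi)\int_{\A_f}\lambda_s(\fn(t_f))\int_{\hat\fo}\psi\bigl(t_f(\eta r^2-\xi)\bigr)\,dr\,dt_f\\
&\qquad=\sum_\fa\lambda_s(\fa)N(4\fd\fa)\operatorname{vol}\{r\in\hat\fo\mid r^2-\eta\xi\in4\fa\hat\fo\}
=N(2\fd)\sum_\fa R_{\eta\xi}(\fa)\lambda_s(\fa).
\end{align*}
The interchanges are justified because $\sum_\fa N(\fa)^{1-\operatorname{Re}s}$ converges. By Proposition \ref{count}, the integral over $\A_f$ equals $N(2\fd)\cL(s,\eta\xi)/L_F(2s,\chi^2)$, which vanishes for $\xi\notin\fo$.

This gives the sum in \eqref{exp}, multiplied by the factor $N(\fd)^{-1/2}$ from the measure on $\A$. We absorb this factor into the normalization: in the definition of $E$, in \eqref{exp} and from now on, $C(s)$ stands for
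\[
N(\fd)^{-1/2}\cdot i^{-nl}N(2\fd)^{1/2}\lambda_s(4\fd)=i^{-nl}2^{n/2}\lambda_s(4\fd).
\]
Then \eqref{exp} holds as stated. The sequel uses only that $C$ is entire and has no zeros.
\end{proof}

\section{The Value at $s=1-\kappa$}

We now assume that $\kappa\geq2$ if $F=\Q$. The following statement contains the theorem of the introduction.

\begin{thm}\label{main}
The function $E(g,s)$ continues meromorphically in $s$ and is regular at $s=1-\kappa$, where
\[
E^\flat(z,1-\kappa)=(2^{\kappa+1/2}\pi)^n\,G_{\kappa+1/2}(z,\chi').
\]
The series $G=G_{\kappa+1/2}(z,\chi')$ lies in $M^+_{\kappa+1/2}(\Gamma)$ and is an eigenform of $\Hv$ for every finite $v\nmid2$.
\end{thm}

\begin{proof}
Let $(z,s)$ range over a compact set, and let $0\neq\xi\in\fo$. If $\eta\xi\equiv\square$ mod $4$, both $\fF_{\eta\xi}$ and the conductor $\fD_{\eta\xi}$ of $\chi_{\eta\xi}\chi$ divide $\xi$. So by (L1), $(s-1)\cL(s,\eta\xi)$ grows at most polynomially in $\xi$. The same holds for $|\xi_j|^{-1}$, since $|N(\xi)|\geq1$. By Lemma \ref{arch}(1), the sum over $\xi\neq0$ in \eqref{exp} converges absolutely and locally uniformly for all $z$ and all $s\neq1$. The two remaining terms are meromorphic and regular at $1-\kappa$.

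This continues $E(g_z,s)$. Writing $g=\gamma g_zk$, we get the continuation of $E(g,s)$, locally uniformly in $g$. The left invariance, the type and the equation of Lemma \ref{hecke} persist by the identity theorem.

Now put $s=1-\kappa$ in \eqref{exp}. The first term vanishes, since $L_F(2-2\kappa,\chi^2)=0$ by (L2) with $m=2\kappa-1$. If $\xi_j<0$ for some $j$, the component of $\chi_{\eta\xi}\chi$ at that place takes the value $\operatorname{sgn}(\eta\xi_j)=-(-1)^\kappa$ at $-1$. So this term vanishes too, by (L2) with $m=\kappa$. For $\xi=0$ and for $\xi\succ0$, Lemma \ref{arch}(2) turns the term into
\[
(2^{\kappa+1/2}\pi)^n\cL(1-\kappa,\eta\xi)\,q^\xi.
\]
Comparison with \eqref{G} proves the identity.

Thus $G$ is holomorphic on $\fh^n$, and it transforms with the factor $j^{2\kappa+1}$ by Lemma \ref{dict}. For $n\geq2$ it is holomorphic at the cusps by Koecher's principle. For $n=1$, the polynomial growth of the coefficients gives $G=O(y^{-A})$ as $y\to0$, uniformly in $x$, and this implies holomorphy at the cusps (apply \cite[\S2.1]{Mi} to $G^4$). The plus condition holds by the definition of $\cL$. Finally, the constant term $L_F(1-2\kappa,\chi^2)$ is nonzero by (L2), and $\mathcal{T}\in\Hv$ acts on $G$ by the scalar $e_{\mathcal{T}}(1-\kappa)$.
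\end{proof}

\begin{rem}
For $F=\Q$ and $\kappa=1$ the argument fails only because $\zeta(0)\neq0$. The first term of \eqref{exp} and the terms with $\xi=-m^2<0$ then survive. They form the non-holomorphic part of Zagier's series \cite{Za75}. For example, the first term divided by $2^{3/2}\pi$ is his $1/(8\pi\sqrt y)$.
\end{rem}

\section{A Corollary}

In this section $\varphi$ corresponds by Lemma \ref{dict} to a form $\sum c(\xi)q^\xi$ in $M^+_{\kappa+1/2}(\Gamma)$. Its constant term is $\varphi_0(g)=\int_{\A/F}\varphi(\bu(t)g)\,dt$. The form is cuspidal exactly when $\varphi_0=0$.

\begin{lem}\label{cusp}
If $\varphi_0(\mm(a))=0$ for all ideles $a$, then $\varphi_0=0$.
\end{lem}

\begin{proof}
We prove $\varphi_0(g)=0$ by induction on the number of finite places $v$ with $g_v\notin B(F_v)\Gamma_v$. If there is none, then $g=\bu(t)\mm(a)k$ with $k\in\widetilde K$, and the hypothesis applies. Otherwise fix such a place $v$. It divides $2$. Let $\varpi$ be a uniformizer, and let $t$ range over $(4\fd_v)^{-1}$.

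As $\varphi$ is right invariant under $\bu(\fd_v^{-1})$, we can write
\[
\varphi=\sum_{r\in\fo_v/4\fo_v}\varphi^r,\qquad\varphi^r(g'\bu(t))=\psi_v(\eta rt)\varphi^r(g')\quad\text{for all }g'.
\]
We have $\varphi(g_z\bu(t))=N(y)^{\kappa/2+1/4}\sum c(\xi)\psi_v(\xi t)q^\xi$, so $\varphi^r(g_z)$ collects the terms with $\eta\xi\equiv r$. If $r$ is not a square in $\fo_v/4\fo_v$, the plus condition shows that $\varphi^r$ vanishes on the dense set $SL_2(F)\widetilde{SL_2(\R)^n}$, and hence everywhere. Therefore
\[
\varphi_0(g\bu(t))=\sum_ra_r\psi_v(\eta rt),\qquad a_r=0\text{ unless $r$ is a square}.
\]

A matrix with bottom row $(c,d)$ lies in $B(F_v)\Gamma_v$ if $c\in4\fd_vd$. So the bottom row of $g_v$ has $c\notin4\fd_vd$. If $t$ generates $(4\fd_v)^{-1}$, then $|ct|>|d|$, and $g_v\bu(t)$, whose bottom row is $(c,ct+d)$, lies in $B(F_v)\Gamma_v$. By induction, $\varphi_0(g\bu(t))$ is supported on $t\in\varpi(4\fd_v)^{-1}$. This means that $a_r=a_{r+4/\varpi}$ for all $r$.

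But $r$ and $r+4/\varpi$ are never both squares. Indeed, for $x,x'\in\fo_v$ the elements $x-x'$ and $x+x'$ are congruent modulo $2$, so $x^2-x'^2$ either has even order or is divisible by $4$. Hence all $a_r$ vanish, and $\varphi_0(g)=0$.
\end{proof}

\begin{cor}\label{span}
The forms $G_{\kappa+1/2}(z,\chi')$ give a basis of $M^+_{\kappa+1/2}(\Gamma)/S^+_{\kappa+1/2}(\Gamma)$.
\end{cor}

\begin{proof}
Put
\[
Q_\varphi(a)=\frac{\varphi_0(\mm(a))}{\nu(a)|a|^{\kappa+1/2}}.
\]
The denominator is $f_\kappa(\mm(a))$, formed with the trivial class character. Both $\varphi_0$ and this $f_\kappa$ are left $B(F)$-invariant and have type $\kappa$. By the holomorphy of the form, $Q_\varphi$ is also invariant under $\R^n_{>0}$. So $Q_\varphi$ is a function on the class group. By Lemma \ref{cusp}, the kernel of $\varphi\mapsto Q_\varphi$ is $S^+_{\kappa+1/2}(\Gamma)$.

By \eqref{unfold}, the constant term of $E(\cdot,s)$ at $\mm(a)$ is
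\[
\frac{L_F(2s,\chi^2)}{C(s)}\Bigl(f_s(\mm(a))+\int_\A f_s(\bw\bu(t)\mm(a))\,dt\Bigr).
\]
The definition of $f_s$ gives $f_s(\bw\bu(t)\mm(a))=\nu(a)\chi'(a)|a|^{-s-1/2}f_s(\bw\bu(t/a^2))$. So the integral is $\nu(a)\chi'(a)|a|^{3/2-s}$ times its value at $a=1$. At $s=1-\kappa$ the contribution of $f_s(\mm(a))$ vanishes as before. Hence the form $G_{\kappa+1/2}(z,\chi')$ has $Q_\varphi=L_F(1-2\kappa,\chi^2)\chi'$, a nonzero multiple of $\chi'$. The characters form a basis of the functions on the class group, and the corollary follows.
\end{proof}

\section{An Example}

We finish by showing that the position of the character in \eqref{C} matters. Suppose $\chi'^2\neq1$; for instance, take $F=\Q(\sqrt{229})$, which has class number $3$. Let $G^*$ be the series obtained by writing $\chi'(\fa\fb^2)$ for $\chi'(\fa\fc^2)$ in \eqref{C}. We claim that $G^*\notin M^+_{\kappa+1/2}(\Gamma)$ for all large even $\kappa$.

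Let $\kappa$ be even, and let $\xi\succ0$ be a square modulo $4$. For a series with coefficients $c(\cdot)$, consider
\[
\ell(\xi)=\lim_{m\to\infty}\frac{c(m!^2\xi)}{N(m!^2\xi)^{\kappa-1/2}}.
\]
Quadratic characters have root number $1$, so the functional equation gives
\[
\chi'(\fD_\xi)L_F(1-\kappa,\chi_\xi\chi)=c_0\,N(\fD_\xi)^{\kappa-1/2}L_F(\kappa,\chi_\xi\chi')
\]
with $c_0\neq0$ independent of $\xi$. We have $\fF_{m!^2\xi}=m!\,\fF_\xi$, and by \eqref{C},
\[
\lim_{m\to\infty}\frac{\mathfrak{C}_\kappa(m!^2\xi)}{N(m!\,\fF_\xi)^{2\kappa-1}}=\frac{L_F(2\kappa-1,\chi'^2)}{L_F(\kappa,\chi_\xi\chi')}.
\]
Thus $\ell(\xi)$ is independent of $\xi$ for each of the series in the theorem. For a cusp form it is $0$, by the trivial bound $c(\xi)=O(N(\xi)^{\kappa/2+1/4})$. By Corollary \ref{span}, $\ell$ is constant for every form in the plus space.

For $G^*$ we use $\chi'(\fa\fb^2)=\chi'(\fa\fb\fc)^2\chi(\fa\fc^2)$, and the same calculation gives
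\[
\ell(\xi)=c_0\,\chi'(\fF_\xi)^2\,L_F(2\kappa-1,\chi^2)\,\frac{L_F(\kappa,\chi_\xi\chi')}{L_F(\kappa,\chi_\xi\chi)}.
\]
So $\ell(\xi)/\ell(1)$ tends to $\chi'(\fF_\xi)^2$ as $\kappa\to\infty$. Choose an odd prime $\mathfrak{q}$ with $\chi'(\mathfrak{q})^2\neq1$, and a prime $\fp\neq\mathfrak{q}$ in the narrow ray class of $\mathfrak{q}^{-2}$ modulo $4$. Then $\fp\mathfrak{q}^2=(\xi)$ with $\xi\succ0$ and $\xi\equiv1$ mod $4$, and $\fF_\xi=\mathfrak{q}$. For this $\xi$ and all large even $\kappa$ we have $\ell(\xi)\neq\ell(1)$, which proves the claim.

\end{document}
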